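\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PV}{\mathrm{PV}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary regularity for the fractional Neumann problem]{A short proof of boundary regularity for the fractional Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Audrito, Felipe-Navarro and Ros-Oton. It states that weak solutions of $(-\Delta)^su=f$ in $\Omega$, $\mathcal N_su=0$ in $\Omega^c$, are H\"older continuous up to the boundary of a Lipschitz domain, and belong to $C^{2s-1+\alpha}(\overline\Omega)$ when $s>\frac12$ and $\Omega$ is $C^1$.

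The first assertion comes from one family of truncations and a first order differential inequality. The second comes from a Liouville theorem at the critical growth $2s-1$, which we prove by using the flux of $|t|^{2s-1}$ through the origin. The argument also covers the regional fractional Laplacian.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the boundary behavior of solutions of
\begin{equation}\label{problem}
\left\{\begin{array}{rcll}
(-\Delta)^su&=&f&\text{in }\Omega,\\
\mathcal N_su&=&0&\text{in }\Omega^c,
\end{array}\right.
\qquad
\mathcal N_su(z):=c_{N,s}\int_\Omega\frac{u(z)-u(y)}{|z-y|^{N+2s}}\,dy,
\end{equation}
a nonlocal Neumann problem that goes back to \cite{DRV,DGLZ}. Write
\[
Du(x,y):=u(x)-u(y),\qquad K(x,y):=|x-y|^{-N-2s},\qquad Q:=\R^{2N}\setminus(\Omega^c)^2,
\]
and
\[
\E(u,\varphi):=\frac12\iint_Q Du\,D\varphi\,K\,dx\,dy .
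\]
Let $H^s_\Omega$ be the space of functions on $\R^N$ with $\|u\|_{L^2(\Omega)}^2+\E(u,u)<\infty$. As in \cite{DRV} and \cite[Appendix A]{AFR}, a \emph{weak solution} of \eqref{problem} is a function $u\in H^s_\Omega$ such that $c_{N,s}\,\E(u,\varphi)=\int_\Omega f\varphi$ for all $\varphi\in H^s_\Omega$.

\subsection{Main results}

We give a new proof of the main theorem of \cite{AFR}. It is always understood that $q\ge1$, which is automatic unless $N=1$ and $s>\frac12$.

\begin{thm}[\cite{AFR}]\label{main}
Let $s\in(0,1)$, let $\Omega\subset\R^N$ be a bounded Lipschitz domain, and let $f\in L^q(\Omega)$ with $q>\frac N{2s}$ and $\int_\Omega f=0$. There are $\alpha>0$ and $C$, depending only on $N$, $s$, $q$ and $\Omega$, such that every weak solution of \eqref{problem} satisfies
\begin{equation}\label{main1}
\|u\|_{C^\alpha(\overline\Omega)}\le C\big(\|f\|_{L^q(\Omega)}+\|u\|_{L^2(\Omega)}\big).
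\end{equation}
If in addition $s>\frac12$, $q>N$ and $\Omega$ is $C^1$, then
\begin{equation}\label{main2}
\|u\|_{C^{2s-1+\alpha}(\overline\Omega)}\le C\big(\|f\|_{L^q(\Omega)}+\|u\|_{L^2(\Omega)}\big).
\end{equation}
\end{thm}

The proof in \cite{AFR} starts from Abatangelo's reduction \cite{Ab} of \eqref{problem} to an equation in $\Omega$, whose kernel has a logarithmic singularity at the boundary. Two-sided bounds on that kernel, two Moser iterations and the John--Nirenberg inequality give \eqref{main1}. Estimate \eqref{main2} is then obtained by blow-up, from a Liouville theorem that rests on barriers and a boundary Harnack inequality in the half-line.

More recently, Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW} found the optimal exponent in $C^{1,1}$ domains, by means of a distributional Mellin transform and an analysis of the complex zeros of the symbol. Their exponent is better than the one in \eqref{main2}, but their hypotheses do not cover Theorem \ref{main}. For nonzero exterior data in Lipschitz domains, see \cite{MY}.

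We keep the general plan of \cite{AFR}, namely a H\"older estimate, a Liouville theorem and a blow-up. Each of the three steps becomes much shorter.

\smallskip
\noindent$\bullet$ \emph{H\"older estimate.} We test the equation with the truncations of $u-\eps(|x|^\gamma-1)$. The resulting inequality is used twice, and a differential inequality for the level sets then lowers the supremum of $u$ at once. The Neumann condition enters only through one moment bound. Truncating along a function that grows at infinity, and exploiting the interaction between $\{u>1\}$ and $\{u\le0\}$, are ideas of Caffarelli, Chan and Vasseur \cite{CCV}; see also \cite{Co}.

\smallskip
\noindent$\bullet$ \emph{Liouville theorem.} As observed in \cite{AFR}, the function $h(t)=|t|^{2s-1}$ solves the one-dimensional problem pointwise but not weakly. In other words, it has nonzero flux through the origin. If a weak solution satisfies $v\le ah+b$, then $ah+b-v$ is nonnegative and has flux proportional to $a$. This forces $v\le(1-c)ah+b$, and hence $v\le b$. This observation replaces the barriers and the boundary Harnack inequality.

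\smallskip
\noindent$\bullet$ \emph{Blow-up.} We let the H\"older exponent decrease to $2s-1$ along the contradicting sequence, so the Liouville theorem is needed only at that growth. We also blow up at pairs of points, so interior and boundary are treated together.

\smallskip
Apart from basic real analysis, everything we use is proved below. In particular we need no Sobolev or Poincar\'e inequality and no interior regularity theory. The exponent $\alpha$ in \eqref{main2} comes from a compactness argument and is not explicit.

\subsection{The regional problem}

The same proof gives the second theorem of \cite{AFR}.

\begin{thm}[\cite{AFR}]\label{regional}
Theorem \ref{main} also holds for the minimizers in $H^s(\Omega)$ of
\[
\frac{c_{N,s}}4\iint_{\Omega\times\Omega}|Du|^2K\,dx\,dy-\int_\Omega fu .
\]
\end{thm}

For this problem, sharper results were obtained in \cite{Fa,FR}. The proof in \cite{Fa} uses reflections, Hardy inequalities and the Caffarelli--Silvestre extension.

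\subsection{Plan of the note}

Section \ref{sec2} rewrites the Neumann condition as an average. Section \ref{sec3} shows that solutions are bounded, and Section \ref{sec4} proves \eqref{main1}. Section \ref{sec5} contains the Liouville theorem, from which \eqref{main2} and Theorem \ref{regional} are deduced in Section \ref{sec6}.

\section{The Neumann condition as an average}\label{sec2}

From now on we absorb $c_{N,s}$ into $f$. We also assume $q<\infty$, which costs nothing in a bounded domain. We fix two exponents,
\begin{equation}\label{exponents}
\delta:=\frac{2s}N-\frac1q>0,\qquad \max\Big\{0,\ 2s-1,\ s-\frac1{2q}\Big\}<\gamma<s .
\end{equation}

\subsection{Domains and solutions}

Since we shall rescale and pass to limits, $\Omega$ will be a translated and dilated copy of a fixed bounded Lipschitz domain, a half-space, or $\R^N$. Let $d:=\dist(\cdot,\partial\Omega)$, with $d\equiv\infty$ if $\Omega=\R^N$. All these sets have $|\partial\Omega|=0$, and there is one constant $\kappa>0$ such that, for all $x\in\overline\Omega$,
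\begin{align}
|\Omega\cap B_r(x)|&\ge\kappa r^N&&\text{for }0<r\le\diam\Omega,\label{density}\\
|\Omega\cap B_r(x)\cap\{d<tr\}|&\le\kappa^{-1}t\,r^N&&\text{for }r,t>0.\label{strip}
\end{align}
Unless stated otherwise, the constants $c,C>0$ depend only on $N$, $s$, $q$ and $\kappa$.

\begin{defi}\label{def}
A function $u\in L^\infty_{\rm loc}(\R^N)$ has \emph{locally finite energy} if $|Du|^2K$ is integrable on $Q\cap(B_R\times\R^N)$ for every $R$. A \emph{test function} is a bounded function $\varphi$ with bounded support and $\E(\varphi,\varphi)<\infty$. A \emph{solution} in $\Omega$ with right-hand side $f\in L^q(\Omega)$ is a function $u$ of locally finite energy such that
\[
\E(u,\varphi)=\int_\Omega f\varphi\qquad\text{for every test function }\varphi .
\]
\end{defi}

If $w$ has locally finite energy and $\eta\in C_c^\infty(\R^N)$, then $\eta w$ and $\eta w_+$ are test functions. If $u$ is a solution in $\Omega$, then $u(x_0+r\,\cdot)$ is a solution in $(\Omega-x_0)/r$ with right-hand side $r^{2s}f(x_0+r\,\cdot)$.

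For $z\notin\overline\Omega$, define a probability measure $\mu_z$ on $\Omega$ by
\[
d\mu_z(y):=\frac{K(z,y)}{m(z)}\,dy,\qquad m(z):=\int_\Omega K(z,y)\,dy .
\]
Let $u$ be a solution, or a weak solution of \eqref{problem}. Testing with $\varphi\in C_c^\infty(\R^N\setminus\overline\Omega)$ shows that, after a change on a null set,
\begin{equation}\label{average}
u(z)=\int u\,d\mu_z\qquad\text{for }z\notin\overline\Omega .
\end{equation}
Consequently, for any test function $\varphi$,
\[
\int Du(z,y)\,D\varphi(z,y)\,d\mu_z(y)=\int u\varphi\,d\mu_z-\int u\,d\mu_z\int\varphi\,d\mu_z=\frac12\iint Du\,D\varphi\,d\mu_z\,d\mu_z ,
\]
and therefore
\begin{equation}\label{reduced}
\E(u,\varphi)=\frac12\iint_{\Omega\times\Omega}Du\,D\varphi\,K+\frac12\int_{\Omega^c}m(z)\Big(\iint Du\,D\varphi\,d\mu_z\,d\mu_z\Big)dz .
\end{equation}
This is the reduction of \cite{Ab}, in the weak form of \cite[Appendix A]{AFR}. We leave the integral in $z$ as it stands.

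\subsection{Two bounds on the kernel}

\begin{lem}\label{moment}
For $z\notin\overline\Omega$ we have $\int|z-y|^{2\gamma}\,d\mu_z(y)\le Cd(z)^{2\gamma}$.
\end{lem}

\begin{proof}
If $d(z)\ge\diam\Omega$, then $|z-y|\le2d(z)$ for all $y\in\Omega$. Otherwise, \eqref{density} at a point of $\overline\Omega$ nearest to $z$ gives $m(z)\ge c\,d(z)^{-2s}$, while
\[
\int_\Omega|z-y|^{2\gamma}K(z,y)\,dy\le\int_{|\xi|\ge d(z)}|\xi|^{2\gamma-N-2s}\,d\xi=Cd(z)^{2\gamma-2s}.\qedhere
\]
\end{proof}

The second bound is the version in $\Omega$ of a well-known inequality; see \cite[Lemma 6.1]{DPV}.

\begin{lem}\label{smallset}
If $A\subset\Omega$ has finite positive measure and $2|A|\le|\Omega|$, then
\[
\int_{\Omega\setminus A}K(x,y)\,dy\ge c|A|^{-2s/N}\qquad\text{for all }x\in\Omega .
\]
\end{lem}

\begin{proof}
Choose $r\le\diam\Omega$ with $|\Omega\cap B_r(x)|=2|A|$. The integral is at least $|A|\,r^{-N-2s}$, and $\kappa r^N\le2|A|$ by \eqref{density}.
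\end{proof}

\section{Boundedness of solutions}\label{sec3}

Given a function $w$, we write
\[
A_k:=\{x\in\Omega: w(x)>k\},\qquad Y(k):=\int_\Omega(w-k)_+ .
\]
The following classical lemma \cite[Chapter 2, Lemma 5.1]{LU} takes the place of both Moser iterations.

\begin{lem}\label{ode}
Let $p>0$ and $Y(k_0)<\infty$. If $Y(k)\le M|A_k|^{1+p}$ for all $k\ge k_0$, then
\[
w\le k_0+\tfrac{1+p}p\,M^{\frac1{1+p}}\,Y(k_0)^{\frac p{1+p}}\qquad\text{a.e. in }\Omega .
\]
\end{lem}

\begin{proof}
We may assume $M>0$. Since $Y(k)=\int_k^\infty|A_t|\,dt$, we have $Y'\le-(Y/M)^{1/(1+p)}$ a.e. Hence $Y^{p/(1+p)}$ decreases at a rate of at least $\frac p{1+p}M^{-1/(1+p)}$ until it vanishes.
\end{proof}

\begin{prop}\label{bounded}
Let $\Omega$, $f$ and $u$ be as in the first part of Theorem \ref{main}. Then
\[
\|u\|_{L^\infty(\R^N)}\le C\big(\|f\|_{L^q(\Omega)}+\|u\|_{L^2(\Omega)}\big),
\]
with $C$ depending only on $N$, $s$, $q$ and $\Omega$. In particular, $u$ is a solution in the sense of Definition \ref{def}.
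\end{prop}

\begin{proof}
Take $w=u$ and $k\ge k_0:=(2/|\Omega|)^{1/2}\|u\|_{L^2(\Omega)}$, so that $2|A_k|\le|\Omega|$. We test the equation with $\varphi=\min\{n(u-k)_+,1\}\in H^s_\Omega$. The product $Du\,D\varphi$ is nonnegative everywhere, and it is at least $(u(x)-k)\varphi(x)$ when $x\in A_k$ and $y\in\Omega\setminus A_k$. If $|A_k|>0$, Lemma \ref{smallset} thus gives
\[
c|A_k|^{-2s/N}\int_{A_k}(u-k)\varphi\le\E(u,\varphi)\le\int_{A_k}|f|\le\|f\|_{L^q(\Omega)}|A_k|^{1-1/q}.
\]
Letting $n\to\infty$, we get $Y(k)\le C\|f\|_{L^q(\Omega)}|A_k|^{1+\delta}$. Since $Y(k_0)\le C\|u\|_{L^2(\Omega)}$, Lemma \ref{ode} and Young's inequality bound $u$ from above in $\Omega$. The same applies to $-u$, and \eqref{average} extends the bound to $\R^N$.
\end{proof}

\section{A De Giorgi-type lemma and H\"older continuity}\label{sec4}

In this section we assume $0\in\overline\Omega$ and $\diam\Omega\ge1$. We set $U_r:=\Omega\cap B_r$ and $\psi(x):=|x|^\gamma-1$. Pointwise inequalities and oscillations are meant up to null sets. We prove the following estimate.

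\begin{thm}\label{holder}
There is $\alpha\in(0,1)$, depending only on $N$, $s$, $q$ and $\kappa$, such that every solution $u$ satisfies
\[
\osc_{U_r}u\le Cr^\alpha\Big(\sup_{x\in\Omega}\frac{|u(x)|}{(1+|x|)^\gamma}+\|f\|_{L^q(U_1)}\Big)\qquad\text{for }0<r\le1 .
\]
\end{thm}

The main step is the next lemma.

\begin{lem}\label{growth}
There is $\eps_0\in(0,\frac12)$, depending only on $N$, $s$, $q$ and $\kappa$, with the following property. Let $0<\eps\le\eps_0$, and let $u$ be a solution such that
\[
u\le1+\eps\psi_+\ \text{ in }\Omega,\qquad\|f\|_{L^q(U_1)}\le\eps,\qquad|\{u\le0\}\cap U_1|\ge\tfrac12|U_1| .
\]
Then $u\le1-\eps/2$ in $\Omega\cap\{|x|^\gamma\le\frac14\}$.
\end{lem}

\begin{proof}
Let $w:=u-\eps\psi$ and $G:=\{u\le0\}\cap U_1$. We have $w\le1+\eps$ in $\Omega$, $w\le1$ in $\Omega\setminus B_1$, and $w\le\frac12$ in $G$. Hence, for $k\ge1$,
\[
A_k\subset U_1\setminus G,\qquad 2|A_k|\le|\Omega| .
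\]
By scaling, and since $\gamma<s$,
\begin{equation}\label{psi}
\int_{\R^N}|D\psi(x,y)|^2K(x,y)\,dy=C|x|^{2\gamma-2s}.
\end{equation}
This is locally integrable by \eqref{exponents}, so $w$ has locally finite energy. We may therefore test with $\varphi:=\eta(w-k)_+$, where $\eta\in C_c^\infty(\R^N)$ equals $1$ in $B_1$. In $\Omega$ we have $\varphi=(w-k)_+\le\eps$.

\smallskip
\emph{Step 1: an energy inequality.} For $x,y\in\Omega$ we have $Dw\,D\varphi\ge|D\varphi|^2$, and $D\varphi=0$ unless $x$ or $y$ lies in $A_k$. By Young's inequality,
\[
Du\,D\varphi=Dw\,D\varphi+\eps D\psi\,D\varphi\ge\tfrac12Dw\,D\varphi-\tfrac12\eps^2|D\psi|^2\big(\one_{A_k}(x)+\one_{A_k}(y)\big).
\]
We insert this in both terms of \eqref{reduced}, and discard $Dw\,D\varphi\ge0$ in the second one. The result is
\[
\frac14\iint_{\Omega\times\Omega}Dw\,D\varphi\,K\le\eps\int_{A_k}|f|+\frac{\eps^2}2\int_{A_k}\Gamma,
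\]
where
\[
\Gamma(x):=\int_\Omega|D\psi(x,y)|^2K(x,y)\,dy+\int_{\Omega^c}K(x,z)\int|D\psi(x,y)|^2\,d\mu_z(y)\,dz .
\]
Now $|D\psi(x,y)|\le|x-z|^\gamma+|z-y|^\gamma$ and $d(z)\le|x-z|$. By Lemma \ref{moment}, the integral with respect to $\mu_z$ is at most $C|x-z|^{2\gamma}$. Integrating over $|z-x|\ge d(x)$ and using \eqref{psi}, we find
\[
\Gamma(x)\le C|x|^{2\gamma-2s}+Cd(x)^{2\gamma-2s}.
\]
Since $(2s-2\gamma)q<1$, it follows from \eqref{strip} that $\|\Gamma\|_{L^q(U_1)}\le C$. We apply H\"older's inequality on the right and keep only the pairs in $A_k\times(\Omega\setminus A_k)$ on the left, to obtain
\begin{equation}\label{energy}
\int_{A_k}\varphi(x)\int_{\Omega\setminus A_k}\big(w(x)-w(y)\big)K(x,y)\,dy\,dx\le C\eps^2|A_k|^{1-1/q}.
\end{equation}

\smallskip
\emph{Step 2: two consequences.} First, restrict the inner integral in \eqref{energy} to $y\in G$. There $w(x)-w(y)\ge\frac12$ and $K(x,y)\ge2^{-N-2s}$, while $|G|\ge\kappa/2$. For $k=1$ this gives
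\[
Y(1)\le C\eps^2 .
\]
Second, use $w(x)-w(y)\ge\varphi(x)$ and Lemma \ref{smallset} in \eqref{energy}. This gives $\int_\Omega\varphi^2\le C\eps^2|A_k|^{1+\delta}$, and so, by the Cauchy--Schwarz inequality,
\[
Y(k)\le C\eps|A_k|^{1+\delta/2}\qquad\text{for all }k\ge1 .
\]
Lemma \ref{ode} now yields $w\le1+C\eps^{1+\delta/(2+\delta)}\le1+\eps/4$ in $\Omega$, provided $\eps_0$ is small. Where $|x|^\gamma\le\frac14$ we conclude that $u=w+\eps\psi\le1-\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Define $\lambda$ by $\lambda^\gamma=\frac1{16}$. Fix $\eps\le\eps_0$ so small that $\theta:=\eps/4$ satisfies $\lambda^{2s-N/q}\le1-\theta$. Call a solution \emph{normalized} if
\[
|u|\le1+\eps\psi_+\ \text{ in }\Omega\qquad\text{and}\qquad\|f\|_{L^q(U_1)}\le\eps .
\]
Since $\frac\eps2(1+|x|)^\gamma\le1+\eps\psi_+$, it suffices to prove $\osc_{U_r}u\le Cr^\alpha$ for normalized $u$.

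After changing the sign of $u$ if necessary, Lemma \ref{growth} applies. We claim that
\[
\tilde u(x):=\frac{u(\lambda x)+\theta}{1-\theta}
\]
is a normalized solution in $\Omega/\lambda$. The bound on its right-hand side follows from the choice of $\theta$. If $|x|^\gamma\le4$, then $-1\le u(\lambda x)\le1-2\theta$, so $|\tilde u(x)|\le1$. If $|x|^\gamma>4$, then
\[
|\tilde u(x)|\le\frac{1+\theta+\eps|x|^\gamma/16}{1-\theta}\le1+\eps+\frac\eps8|x|^\gamma\le1+\eps\psi(x).
\]
This proves the claim. By induction, $\osc_{U_{\lambda^n}}u\le2(1-\theta)^n$ for all $n\ge0$, and the theorem follows with $\lambda^\alpha=1-\theta$.
\end{proof}

Theorem \ref{holder} can be centered at any point of $\overline\Omega$. Thus a solution with $|u|\le C(1+|x|)^\gamma$ has a representative that is locally H\"older continuous in $\overline\Omega$, and we always use this representative.

\begin{cor}\label{boundedliouville}
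Let $\Omega$ be a half-space or $\R^N$. A solution with $f=0$ that is bounded in $\Omega$ is constant.
\end{cor}

\begin{proof}
Theorem \ref{holder}, applied to $u(R\,\cdot)$, gives $\osc_{U_r}u\le C(r/R)^\alpha\sup_\Omega|u|$ for $R\ge\max\{r,1\}$. Let $R\to\infty$.
\end{proof}

\section{A Liouville theorem at the critical growth}\label{sec5}

From now on $s>\frac12$ and $\sigma:=2s-1$. Recall that $\sigma<\gamma<s$. This section is devoted to the following result.

\begin{thm}\label{liouville}
Let $H$ be a half-space or $\R^N$, and let $v$ be a solution in $H$ with $f=0$. If
\[
|v(x)-v(y)|\le1+|x-y|^\sigma\qquad\text{for all }x,y\in H,
\]
then $v$ is constant.
\end{thm}

\subsection{Tools in the half-line}

In this subsection $N=1$ and $\Omega=(0,\infty)$. We set
\[
h(t):=|t|^\sigma,\qquad L\varphi(t):=\PV\int_\R\one_Q(t,y)\,D\varphi(t,y)\,K(t,y)\,dy .
\]
Let $\varphi\in C_c^\infty(\R)$ be constant near $0$. The function $\one_Q(t,\cdot)$ is constant on $(t-|t|,t+|t|)$, so Taylor's formula bounds the truncated integrals that define $L\varphi$, uniformly in the truncation. Hence, for every $w$ of locally finite energy with $|w|\le C(1+h)$,
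\begin{equation}\label{parts}
\E(w,\varphi)=\int_\R w\,L\varphi,\qquad|L\varphi(t)|\le C_\varphi(1+|t|)^{-1-2s}.
\end{equation}
If $\varphi$ is supported in $(0,\infty)$, then $c_{1,s}L\varphi=(-\Delta)^s\varphi$ on $\R$.

\begin{lem}\label{h}
The function $h$ has locally finite energy, satisfies \eqref{average}, and $\E(h,\varphi)=0$ for all $\varphi\in C_c^\infty((0,\infty))$. On the other hand, there is $\varphi_0\in C_c^\infty(\R)$, constant near $0$, with $\E(h,\varphi_0)<0$.
\end{lem}

\begin{proof}
As in \eqref{psi}, $\int_\R|Dh|^2K\,dy=C|t|^{2s-2}$, which is locally integrable. Next, for $t\ne0$,
\begin{equation}\label{inversion}
I(t):=\PV\int_0^\infty\frac{|t|^\sigma-y^\sigma}{|t-y|^{1+2s}}\,dy=0,
\end{equation}
because the substitution $y\mapsto t^2/y$ turns the integral into its opposite. For $t>0$ one removes here the invariant interval $(te^{-\rho},te^\rho)$; replacing it by a symmetric one changes the integral by $O(\rho^{2-2s})$.

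For $t<0$, \eqref{inversion} is \eqref{average}. For $t>0$ it gives $Lh(t)=I(t)+I(-t)=0$. Since $h$ is smooth in $(0,\infty)$, we get $\E(h,\varphi)=\int\varphi\,Lh=0$ for $\varphi\in C_c^\infty((0,\infty))$.

Finally, let $\varphi_0\in C_c^\infty(\R)$ be even, nonincreasing in $|t|$, and equal to $1$ near $0$. Then $Dh\,D\varphi_0\le0$ everywhere, with strict inequality on a subset of $(0,\infty)^2$ of positive measure.
\end{proof}

We also need the weak Harnack inequality for $(-\Delta)^s$, with its usual proof by touching from below; see for instance \cite{RS}.

\begin{lem}\label{harnack}
Let $0\le w\le C_0(1+h)$ in $\R$ for some $C_0$. Assume that $w$ is continuous in $(0,\infty)$ and that $(-\Delta)^sw\ge0$ there in the sense of distributions. Then
\[
\int_\R\frac{w(t)}{(1+|t|)^{1+2s}}\,dt\le Cw(1),
\]
with $C$ depending only on $s$.
\end{lem}

\begin{proof}
By mollification and Fatou's lemma, we may assume that $w$ is smooth and that $(-\Delta)^sw\ge0$ in $J:=(\frac12,\frac32)$. Fix $0\le\zeta\in C_c^\infty(J)$ with $\zeta(1)=1$, and let $\tau\le w(1)$ be the largest number with $\tau\zeta\le w$. Then $w-\tau\zeta$ vanishes at some $t_0\in J$, and
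\[
c_{1,s}\int_\R\frac{(w-\tau\zeta)(t)}{|t-t_0|^{1+2s}}\,dt=-(-\Delta)^s(w-\tau\zeta)(t_0)\le\tau(-\Delta)^s\zeta(t_0)\le C\tau .
\]
Since $|t-t_0|\le2(1+|t|)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{liouville}}

\emph{Step 1: reduction to one variable.} As in \cite{AFR}, we take tangential differences. If $H+\xi=H$, then $v(\cdot+\xi)-v$ is a solution that is bounded in $H$. By Corollary \ref{boundedliouville} it equals a constant $\ell$. Since $n\ell=v(x+n\xi)-v(x)=O(n^\sigma)$, we have $\ell=0$. This settles the case $H=\R^N$.

Let now $H=\{x_N>0\}$. Then $v$ depends only on $x_N$ in $H$, and also outside $H$ by \eqref{average}. The identity
\[
\int_{\R^{N-1}}K(x,y)\,dy'=c\,|x_N-y_N|^{-1-2s}
\]
shows that $v$, as a function of one variable, has locally finite energy and satisfies \eqref{average}. It also shows that, for $\varphi\in C_c^\infty(\R^N)$, the quantity $\E(v,\varphi)$ is $c$ times the one-dimensional form evaluated at $v$ and $\int\varphi(x',\cdot)\,dx'$. To see this, restrict both forms to $|x_N-y_N|>\rho$, where the terms containing $\varphi(x)$ and $\varphi(y)$ can be integrated separately, and let $\rho\to0$. Thus, in dimension one,
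\begin{equation}\label{1d}
\E(v,\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(\R).
\end{equation}

\smallskip
\emph{Step 2: the flux argument.} We claim that there is $c_0\in(0,1)$, depending only on $s$, such that for all $a\ge0$ and $b\in\R$,
\begin{equation}\label{improve}
v\le ah+b\ \text{ in }(0,\infty)\quad\Longrightarrow\quad v\le(1-c_0)ah+b\ \text{ in }(0,\infty).
\end{equation}
Both $v$ and $h$ satisfy \eqref{average}, so the inequality on the left extends to $(-\infty,0)$. Given $R>0$, the function
\[
w(t):=ah(t)+R^{-\sigma}\big(b-v(Rt)\big)
\]
is therefore nonnegative. By \eqref{1d} and scaling, $\E(w,\varphi)=a\,\E(h,\varphi)$ for all $\varphi\in C_c^\infty(\R)$. Lemma \ref{h} and \eqref{parts} then give $(-\Delta)^sw=0$ in $(0,\infty)$ in the sense of distributions. Taking $\varphi=\varphi_0$, and using \eqref{parts} and Lemma \ref{harnack}, we find
\[
a\,|\E(h,\varphi_0)|=\Big|\int_\R w\,L\varphi_0\Big|\le C\int_\R\frac{w(t)}{(1+|t|)^{1+2s}}\,dt\le Cw(1).
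\]
Hence $w(1)\ge c_0a$, that is, $v(R)\le(1-c_0)aR^\sigma+b$. This proves \eqref{improve}.

By hypothesis, $v\le h+v(0)+1$ in $(0,\infty)$. Applying \eqref{improve} repeatedly, we get $v\le v(0)+1$. The same holds for $-v$. So $v$ is bounded in $H$, and it is constant by Corollary \ref{boundedliouville}.\qed

\section{The exponent $2s-1+\alpha$ by blow-up}\label{sec6}

Regularity by blow-up and a Liouville theorem is a standard scheme; see \cite{Si,Se} and \cite[Section 6]{AFR}.

\begin{prop}\label{blowup}
Let $\Omega$ be a bounded $C^1$ domain, $s>\frac12$ and $q>N$. There are $\beta\in(\sigma,1)$ and $C$, depending only on $N$, $s$, $q$ and $\Omega$, such that every solution satisfies
\[
[u]_{C^\beta(\overline\Omega)}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^q(\Omega)}\big).
\]
\end{prop}

\begin{proof}
Since $q>N$, we can take $\beta_j\downarrow\sigma$ with $\sigma<\beta_j<\min\{\gamma,2s-N/q\}$. If the statement fails, there are solutions $u_j$ with
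\[
\|u_j\|_{L^\infty(\Omega)}+\|f_j\|_{L^q(\Omega)}\le1,\qquad j<[u_j]_{C^{\beta_j}(\overline\Omega)}\le\infty .
\]

\emph{Step 1: rescaling.} Each $u_j$ is continuous in $\overline\Omega$, and for $\tau_j>0$ small enough
\[
M_j:=\max_{x,y\in\overline\Omega}\frac{|u_j(x)-u_j(y)|}{|x-y|^{\beta_j}+\tau_j}>j .
\]
Let the maximum be attained at $(x_j,y_j)$, and define $r_j$ by $r_j^{\beta_j}=|x_j-y_j|^{\beta_j}+\tau_j$. Since $M_jr_j^{\beta_j}\le2$, we have $r_j\to0$. The function
\[
v_j(x):=\frac{u_j(x_j+r_jx)-u_j(x_j)}{M_jr_j^{\beta_j}}
\]
is a solution in $\Omega_j:=(\Omega-x_j)/r_j$, and its right-hand side $g_j$ satisfies
\[
\|g_j\|_{L^q(\Omega_j)}\le r_j^{2s-N/q-\beta_j}/M_j\to0 .
\]
Moreover, with $p_j:=(y_j-x_j)/r_j\in\overline\Omega_j\cap B_1$,
\begin{equation}\label{vj}
v_j(0)=0,\qquad|v_j(p_j)|=1,\qquad|v_j(x)-v_j(y)|\le1+|x-y|^{\beta_j}\ \text{ in }\overline\Omega_j .
\end{equation}
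By \eqref{vj}, \eqref{average} and Lemma \ref{moment},
\begin{equation}\label{vjgrowth}
|v_j(x)|\le C(1+|x|)^\gamma\qquad\text{in }\R^N .
\end{equation}

\emph{Step 2: convergence.} We pass to subsequences freely. Since $\Omega$ is $C^1$, the sets $\Omega_j$ converge to a set $H$, which is $\R^N$ if $d(x_j)/r_j\to\infty$ and a half-space otherwise. Here convergence means that any compact subset of $H$, or of $\R^N\setminus\overline H$, lies in $\Omega_j$, respectively in $\R^N\setminus\overline\Omega_j$, for large $j$. We have $0\in\overline H$ and $p_j\to p\in\overline H$.

Apply Theorem \ref{holder} to $v_j-v_j(x)$, centered at each $x\in\overline\Omega_j$. Together with \eqref{vj}, this shows that the functions $v_j|_{\overline\Omega_j}$ share the concave modulus of continuity $C(t^\alpha+t^\gamma)$. They have extensions to $\R^N$ with the same modulus, and these extensions converge locally uniformly by the Arzel\`a--Ascoli theorem. Let $v$ be the limit in $\overline H$, and define $v$ outside $\overline H$ by \eqref{average}. Dominated convergence in \eqref{average} shows that $v_j\to v$ pointwise in $\R^N\setminus\partial H$. By \eqref{vj},
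\begin{equation}\label{v}
v(0)=0,\qquad|v(p)|=1,\qquad|v(x)-v(y)|\le1+|x-y|^\sigma\ \text{ in }\overline H .
\end{equation}

\emph{Step 3: the limit is a solution.} Let $Q_j,\E_j$ correspond to $\Omega_j$, and $Q,\E$ to $H$. Take $\eta\in C_c^\infty(\R^N)$ with $\eta=1$ in $B_{2R}$, and test the equation for $v_j$ with $\eta^2v_j$. The identity
\[
Dv_j\,D(\eta^2v_j)=|D(\eta v_j)|^2-v_j(x)v_j(y)|D\eta|^2
\]
and \eqref{vjgrowth} show that $\E_j(\eta v_j,\eta v_j)$ is bounded in $j$. Using \eqref{vjgrowth} and $\gamma<s$ for $|y|>2R$, we deduce that $\one_{Q_j}Dv_j\,K^{1/2}$ is bounded in $L^2(B_R\times\R^N)$. This sequence converges a.e., and hence weakly, to $\one_QDv\,K^{1/2}$. So $v$ has locally finite energy. For $\varphi\in C_c^\infty(\R^N)$ we have $D\varphi\,K^{1/2}\in L^2(\R^{2N})$, and therefore
\[
\E(v,\varphi)=\lim_j\E_j(v_j,\varphi)=\lim_j\int_{\Omega_j}g_j\varphi=0 .
\]

To reach an arbitrary test function $\varphi$, we use the usual device of shifting and mollifying. Put $F:=\one_QD\varphi\,K^{1/2}\in L^2(\R^{2N})$. Let $\rho_n$ be mollifiers supported in $\{\xi\in B_{1/n}:H+\xi\subset H\}$, and let $\varphi_n(x):=\int\varphi(x+\xi)\rho_n(\xi)\,d\xi$. For such $\xi$ we have $Q+(\xi,\xi)\subset Q$, so
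\[
D\varphi_n\,K^{1/2}=\int F(x+\xi,y+\xi)\rho_n(\xi)\,d\xi\qquad\text{on }Q .
\]
The right-hand side tends to $F$ in $L^2$. The functions $\varphi_n$ are smooth and supported in a fixed ball, so $\E(v,\varphi)=\lim_n\E(v,\varphi_n)=0$.

Thus $v$ is a solution in $H$ with $f=0$, and \eqref{v} contradicts Theorem \ref{liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a dilation we may assume $\diam\Omega\ge1$. Estimate \eqref{main1} follows from Proposition \ref{bounded} and Theorem \ref{holder}, centered at each point of $\overline\Omega$. Estimate \eqref{main2} follows from Propositions \ref{bounded} and \ref{blowup}, after decreasing $\alpha$ so that $\alpha\le\beta-\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regional}]
Take $Q=\Omega\times\Omega$ throughout. Minimizers then satisfy $c_{N,s}\E(u,\varphi)=\int_\Omega f\varphi$ for all $\varphi\in H^s(\Omega)$. Values outside $\Omega$ play no role, and we define them by \eqref{average}. The proof above applies with two changes.

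First, the integrals over $\Omega^c$ in \eqref{reduced} and in $\Gamma$ disappear.

Second, in the half-line, $L\varphi$ now vanishes for $t<0$, and $Lh=I=0$ for $t>0$. For $\varphi\in C_c^\infty((0,\infty))$ and $t>0$ we have
\[
(-\Delta)^s\varphi=c_{1,s}\Big(L\varphi+\frac{\varphi}{2s\,t^{2s}}\Big).
\]
In Step 2 of the proof of Theorem \ref{liouville}, this gives $(-\Delta)^s(w\one_{(0,\infty)})\ge0$ in $(0,\infty)$. We apply Lemma \ref{harnack} to $w\one_{(0,\infty)}$, which suffices because $L\varphi_0=0$ for $t<0$.
\end{proof}

\end{document}
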